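# A sharp threshold for global stability in a spatial plankton system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction–diffusion plankton model of Upadhyay, Wang and Thakur, in which grazing and fish predation both follow Holling type III responses. Let $K$ be the scaled carrying capacity of the phytoplankton and $f$ the scaled fish predation rate. We prove that the coexistence equilibrium is globally asymptotically stable for all values of the remaining parameters, including the two diffusion coefficients, if and only if
$$K\le 3\sqrt3\qquad\text{and}\qquad f\le \frac{8}{3\sqrt3}.$$
This holds in bounded habitats of any dimension. If either inequality fails, Turing instability occurs for suitable parameters. If both are strict, convergence is exponential and also holds on the whole space, which excludes spiral waves. For larger $K$, global stability persists under weak and under strong grazing. The proof replaces the usual Lyapunov function, which is not convex, by a convex one built from running maxima.

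## 1. Introduction

Plankton is patchy, and reaction–diffusion models show how grazing and dispersal can create patches in a uniform environment (Segel and Jackson, 1972; Medvinsky et al., 2002). It is therefore useful to know when this mechanism cannot operate. Linear analysis does not settle the question, since a stable uniform state may coexist with patterns or waves of large amplitude.

In models of Leslie type, the carrying capacity of the predator is proportional to the prey density. Hsu and Huang (1995) studied their global stability without diffusion, for responses of types I, II and III. With diffusion, global stability was proved for type I by Du and Hsu (2004), and for type II by Peng and Wang (2007), Chen and Shi (2012) and Qi and Zhu (2016). Ni et al. (2020) treated heterogeneous habitats. These spatial results all restrict the interaction coefficients, and that of Qi and Zhu also requires equal diffusion coefficients. A Lyapunov function of the kinetics carries over to arbitrary diffusion if it is a sum of convex functions of one variable (Hastings, 1978; Hsu, 2005). The natural function for a Leslie system is not convex, and Du and Hsu already modified it for this reason.

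Upadhyay, Wang and Thakur (2010), cited below as UWT, studied a Leslie system with type III grazing and type III fish predation. They gave two inequalities on the equilibrium that imply global stability without diffusion, and they simulated spots, stripes, holes and spirals. One of their inequalities forces the zooplankton to lie below its half-saturation density. Their extension to the spatial model uses a convexity property that fails at low phytoplankton equilibria, and it is false as stated (Remark 2).

In this paper we determine exactly which carrying capacities and fish predation rates guarantee global stability (Theorem 4). The criterion involves neither the equilibrium, the grazing strength, the diffusion coefficients nor the habitat. To our knowledge it is new even in the absence of fish. It follows from a more general result (Theorem 2), which also contains every case in which the argument of UWT is valid.

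## 2. The model system

The densities $P$ of phytoplankton and $H$ of zooplankton satisfy
$$
\begin{aligned}
P_t&=rP-B_1P^2-\frac{B_2P^2H}{P^2+D^2}+d_1\nabla^2P,\\
H_t&=C_1H-C_2\frac{H^2}{P}-\frac{FH^2}{H^2+D_1^2}+d_2\nabla^2H
\end{aligned}\tag{2.1}
$$
in $\Omega\subset\mathbb R^N$, $N\ge1$, with zero flux on $\partial\Omega$. Here $r,C_1$ are growth rates, $B_1,C_2$ measure crowding, $B_2$ is the grazing rate, $D,D_1$ are half-saturation densities, and $F$ is the fish predation rate. We allow $F\ge0$, and all other parameters are positive.

A *bounded habitat* is a bounded smooth domain or a product of bounded intervals (a box). In Section 4.3 we take $\Omega=\mathbb R^N$. Initial data are bounded and uniformly continuous, with positive infimum. An equilibrium is *globally asymptotically stable* if it is Lyapunov stable in the supremum norm and every solution converges to it uniformly.

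Put $u=P/D$, $v=H/D_1$ and
$$K=\frac r{B_1D},\qquad f=\frac F{C_1D_1},\qquad \beta=\frac{B_2D_1}{rD},\qquad \gamma=\frac{C_1D}{C_2D_1}.$$
Then (2.1) becomes
$$
u_t=d_1\nabla^2u+\frac{r\beta u^2}{1+u^2}\bigl(G(u)-v\bigr),\qquad
v_t=d_2\nabla^2v+C_1v^2\Bigl(\psi(v)-\frac1{\gamma u}\Bigr),\tag{2.2}
$$
where
$$G(u)=\frac{(1-u/K)(1+u^2)}{\beta u},\qquad \psi(v)=\frac1v-\frac f{1+v^2}.$$
Throughout, $K_0=3\sqrt3$ and $f_0=8/(3\sqrt3)$. Note that $f_0<1.54$.

**Lemma 1.** *Every solution of (2.2) is global and stays in a compact subset of the open positive quadrant. The set $\mathcal R=(0,K]\times(0,\gamma K]$ is invariant, and every solution takes all its values in $\mathcal R$ after a finite time $T$. The compact set and $T$ depend on the data only through their positive lower and upper bounds.*

**Proof.** The per capita growth rates are
$$r\Bigl(1-\frac uK-\frac{\beta uv}{1+u^2}\Bigr)\qquad\text{and}\qquad C_1\Bigl(1-\frac v{\gamma u}-\frac{fv}{1+v^2}\Bigr).$$
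Scalar comparison gives, in this order,
$$u\le M_1=\max\{K,\sup u_0\},\qquad v\le M_2=\max\{\gamma M_1,\sup v_0\},$$
$$u\ge m_1=\min\{\inf u_0,(1/K+\beta M_2)^{-1}\},\qquad v\ge m_2=\min\{\inf v_0,(f+1/(\gamma m_1))^{-1}\}.$$
This proves global existence and invariance. Put $K'=(1/K+\beta m_2/(1+M_1^2))^{-1}$, which is less than $K$. Comparison with logistic equations gives $\limsup_{t\to\infty}\sup u\le K'$, and then $\limsup_{t\to\infty}\sup v\le\gamma K'$. ∎

## 3. Stability analysis of the non-spatial model system

### 3.1. Local stability analysis

A positive equilibrium $E^*=(u^*,v^*)$ solves
$$v^*=G(u^*),\qquad \psi(v^*)=\frac1{\gamma u^*}.\tag{3.1}$$
At least one exists, because $\psi(G(u))-1/(\gamma u)$ runs from $-\infty$ to $+\infty$ on $(0,K)$. It satisfies $u^*<K$ and $v^*\le\gamma u^*$, so it lies in the interior of $\mathcal R$. Conversely, any pair with $0<u^*<K$, $v^*>0$ and $\psi(v^*)>0$ is an equilibrium for a suitable choice of $B_2$ and $C_2$.

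Fix $E^*$ and put $p=u/u^*$, $q=v/v^*$ and $\theta=u^{*2}$. Then
$$
p_t=d_1\nabla^2p+\sigma_1\phi(p)\bigl(\Gamma(p)-q\bigr),\qquad
q_t=d_2\nabla^2q+\sigma_2q^2\Bigl(\Psi(q)-\frac1p\Bigr),\tag{3.2}
$$
where $\sigma_1=r\beta u^*v^*$, $\sigma_2=C_1v^*\psi(v^*)\in(0,C_1]$ and
$$\phi(p)=\frac{p^2}{1+\theta p^2},\qquad\Gamma(p)=\frac{G(u^*p)}{G(u^*)},\qquad\Psi(q)=\frac{\psi(v^*q)}{\psi(v^*)}.$$
In these variables $\mathcal R=(0,\bar p]\times(0,\bar q]$, with $\bar p=K/u^*$ and $\bar q=\gamma K/v^*$.

The Jacobian of the kinetics at $(1,1)$ is
$$J=\begin{pmatrix}s_1g&-s_1\\ \sigma_2&\sigma_2h\end{pmatrix},\qquad g=\Gamma'(1),\quad h=\Psi'(1),\quad s_1=r\Bigl(1-\frac{u^*}K\Bigr).$$
Hence $E^*$ is linearly stable without diffusion exactly when
$$s_1g+\sigma_2h<0\qquad\text{and}\qquad 1+gh>0.\tag{3.3}$$

The signs of $g$ and $h$ are those of
$$\beta G'(u)=1-\frac1{u^2}-\frac{2u}K,\qquad \psi'(v)=\frac{2v}{(1+v^2)^2}\Bigl(f-\frac{(1+v^2)^2}{2v^3}\Bigr)\tag{3.4}$$
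at the equilibrium. The minimum of $2u^3/(u^2-1)$ over $u>1$ is $K_0$, and the minimum of $(1+v^2)^2/(2v^3)$ is $f_0$. Each is attained only at $\sqrt3$. Thus $G$ is strictly decreasing exactly when $K\le K_0$, and $\psi$ is strictly decreasing exactly when $f\le f_0$. These constants are familiar from the cusp of the budworm model of Ludwig et al. (1978).

### 3.2. Global stability analysis

In our variables, the two conditions of UWT (their Theorem 3) are
$$u^*(K-u^*)^2<4K\tag{3.5}$$
and $\gamma Kv^*<1$. For the zooplankton we shall assume one of

* **(Z1)** $f\le f_0$;
* **(Z2)** $\gamma Kv^*\le1$.

We call $E^*$ *nondegenerate* if $(K,u^*)\ne(K_0,\sqrt3)$ and $(f,v^*)\neq(f_0,\sqrt3)$. The following lemma is proved in the Appendix.

**Lemma 2.** *Assume that $K\le K_0$ or (3.5) holds, and that (Z1) or (Z2) holds. Then, for $(p,q)\in\mathcal R$,*
$$(p-1)(1-\Gamma(p))>0\ \ (p\ne1),\qquad (q-1)(1-\Psi(q))>0\ \ (q\ne1),\tag{3.6}$$
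$$q\Psi(q)\ge0.23\ \ (q<1),\qquad\Psi(q)\le\frac{5q-2}{q(q+2)}\ \ (q\ge2).\tag{3.7}$$
*If $E^*$ is nondegenerate, then $g<0$ and $h<0$.*

For continuous functions $a$ and $b$, define
$$V(p,q)=V_1(p)+V_2(q)=\frac1{\sigma_1}\int_1^p\frac{a(s)}{\phi(s)}\,ds+\frac1{\sigma_2}\int_1^q\frac{b(s)}{s^2}\,ds.\tag{3.8}$$
Along the kinetics of (3.2) we have $\dot V=-W$, where
$$W=a(p)\bigl(q-\Gamma(p)\bigr)+b(q)\Bigl(\frac1p-\Psi(q)\Bigr).$$
Following the construction of Hsu and Huang (1995), we cancel the cross terms by taking $a_0(p)=1-1/p$ and $b_0(q)=q-1$. Then $W$ equals
$$W_0=\Bigl(1-\frac1p\Bigr)(1-\Gamma(p))+(q-1)(1-\Psi(q)).\tag{3.9}$$
By (3.6), $W_0>0$ on $\mathcal R\setminus\{(1,1)\}$. Lemma 1 and Lyapunov's theorem now give the following result, which contains Theorem 3 of UWT.

**Theorem 1.** *Under the hypotheses of Lemma 2, $E^*$ is globally asymptotically stable for the system without diffusion.*

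## 4. Stability analysis of the spatial model system

For the phytoplankton we now assume one of

* **(P1)** $K\le K_0$;
* **(P2)** $u^*\ge1/\sqrt3$ and (3.5) holds;
* **(P3)** $K>K_0$ and $u^*\le 8/K^3$.

Condition (P3) implies (3.5), since $u^*K^2\le8/K<4K$. So Lemma 2 applies in all three cases, together with (Z1) or (Z2).

### 4.1. A convex Lyapunov function

Diffusion decreases $\int V$ if $a/\phi$ and $b/q^2$ are nondecreasing. The choice $a_0,b_0$ fails this test. The function $(q-1)/q^2$ decreases for $q>2$, and
$$\chi(p):=\frac{a_0(p)}{\phi(p)}=\frac{(p-1)(1+\theta p^2)}{p^3},\qquad\chi'(p)=\frac{\theta p^2-2p+3}{p^4},$$
so $\chi$ decreases on an interval when $\theta<1/3$. We replace both quotients by their running maxima:
$$a(p)=\phi(p)\max_{0<s\le p}\chi(s),\qquad
b(q)=\begin{cases}q-1,&q\le2,\\ q^2/4,&q\ge2.\end{cases}$$
In case (P3) only, we also redefine $b(q)=q-1/(5q)$ for $q<1/5$.

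In every case $a/\phi$ and $b/q^2$ are nondecreasing and locally Lipschitz. Moreover $a=a_0$ and $b=b_0$ near $1$. The cross terms no longer cancel, and the main step of the paper is to show that the sign of $W$ survives.

**Lemma 3.** *Assume one of (P1)–(P3) and one of (Z1), (Z2). Then $W>0$ on $\mathcal R\setminus\{(1,1)\}$.*

**Proof.** Put $u=u^*p$ and $\lambda=(K-u)/(K-u^*)$. Then
$$\phi=\frac{p^2}{1+u^2},\qquad\Gamma=\frac{\lambda(1+u^2)}{(1+\theta)p}.\tag{4.1}$$

We always have $a\ge a_0$, with equality everywhere if $\theta\ge1/3$. If $\theta<1/3$, then $\chi$ has a single local maximum $M$. It is attained at the smaller root $p_1\in(3/2,3)$ of $\theta p^2-2p+3$. Substituting $\theta=(2p_1-3)/p_1^2$ gives
$$\frac M{1+\theta}=\frac{2(p_1-1)}{p_1(p_1+3)}\le\frac29,$$
where the inequality is equivalent to $(p_1-3)^2\ge0$. Wherever $a>a_0$, we have $p>3/2$, $0\le\lambda<1$ and $a=M\phi$. At such points (4.1) gives
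$$a\Gamma\le\frac29\lambda p,\qquad a\Gamma^2\le\frac29\,\frac{\lambda^2(1+u^2)}{1+\theta},\qquad a\Gamma^3\le\frac29\,\frac{\lambda^3(1+u^2)^2}{p}.\tag{4.2}$$

Now write
$$W=W_0+(a-a_0)(q-\Gamma)+(b-b_0)\Bigl(\frac1p-\Psi\Bigr).$$
By (3.6), the last two terms are nonnegative outside three regions:

* **I.** $a>a_0$ and $q<\Gamma(p)$. Here $p>3/2$ and $q<\Gamma<1<\Psi$.
* **II.** $q>2$ and $1/p<\Psi(q)$. Here $p>1$ and $\Gamma<1$.
* **III.** (P3) holds, $q<1/5$ and $1/p>\Psi(q)$. Here $p<1$.

Outside these regions $W\ge W_0$, so it remains to treat each of them.

*Region I.* Here $\theta<1/3$, so (P1) or (P3) holds. Also $|b|\ge1-q$. We must show that
$$a(\Gamma-q)<|b|\,(\Psi-1/p).\tag{4.3}$$
If $p\le3$, then $2p/9\le1-1/p$, because $(2p-3)(p-3)\le0$. By (4.2),
$$a(\Gamma-q)=a\Gamma\,(1-q/\Gamma)\le(1-1/p)(1-q)<|b|\,(\Psi-1/p).$$
If $p>3$, then $\Psi-1/p>\frac23\Psi$, and it suffices to prove
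$$a(\Gamma-q)\le\tfrac23|b|\Psi.\tag{4.4}$$

Suppose first that (P1) holds, and put $\Lambda(u)=(1+u^2)(1-u/K_0)^2$. Since $u>u^*$, the ratio $\lambda$ increases with $K$. Hence (4.2) gives $a\Gamma^2\le\frac29\Lambda(u)/\Lambda(u^*)$. Writing $u=K_0(1-y)/2$ with $|y|\le1$, we find
$$\Lambda(u)=\frac{(1+y)^2}4+\frac{27}{16}(1-y^2)^2\le\frac{31+8y-23y^2}{16}<2.$$
Since $u^*<1/\sqrt3$, we have $(1-u^*/K_0)^2\ge1-2u^*/K_0\ge7/9$. Therefore
$$\Lambda(u^*)\ge1-\frac{2u^*}{K_0}+\frac79u^{*2}\ge\frac{20}{21}.$$
It follows that $a\Gamma^2\le7/15$.

As a function of $\Gamma$, the quotient $(\Gamma-q)/\Gamma^2$ increases up to $\Gamma=2q$, where it has its maximum $1/(4q)$. If $q\ge1/2$, this gives $a(\Gamma-q)\le\frac7{15}(1-q)$, which implies (4.4). If $q<1/2$, it gives $a(\Gamma-q)\le7/(60q)$. In that case (4.4) follows from (3.7), because
$$q(1-q)\Psi\ge(1-q)\max\{q,0.23\}\ge0.77\cdot0.23>\frac7{40}.$$

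Suppose next that (P3) holds. Then $u^*K<8/27$ and $u^*<K/26$, so
$$\lambda u\le\frac{K^2}{4(K-u^*)}\le0.26K.$$
By (4.2),
$$a\Gamma^3\le\frac29\lambda^3\Bigl(\frac1p+2u^*u+u^*u^3\Bigr)\le\frac29\Bigl(\frac13+0.52\cdot\frac8{27}+8\cdot0.26^3\Bigr)<0.14.$$
The quotient $(\Gamma-q)/\Gamma^3$ increases up to $\Gamma=3q/2$, where it has its maximum $4/(27q^2)$. If $q\ge2/3$, then $a(\Gamma-q)\le0.14(1-q)$, which implies (4.4). If $q<2/3$, then $q|b|=\max\{q,1/5\}-q^2\ge0.16$ and $q\Psi\ge0.23$. Hence
$$a(\Gamma-q)<\frac{0.021}{q^2}<\frac23\cdot\frac{0.16\cdot0.23}{q^2}\le\frac23|b|\Psi.$$
This proves (4.3) in all cases.

*Region II.* By (3.7) and $\Gamma<1$,
$$W>a(q-1)+\frac{q^2}{4p}-\frac{q(5q-2)}{4(q+2)}.\tag{4.5}$$
Let $p\le14$. Replacing $a$ by $1-1/p$ does not increase the right side. The resulting expression is affine in $1/p$, with slope $(q-2)^2/4$. Its value at $1/p=1/14$ is
$$\frac{(q-2)\bigl((q-7)^2+3\bigr)}{56(q+2)}>0.$$

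Let $p>14$. Then (P2) cannot hold. Indeed, (3.5) reads $\theta(\bar p-1)^2<4\bar p$, and with $\theta\ge1/3$ this forces $\bar p<14$. Under (P1) we have $\theta\le27/p^2<1/7$, and under (P3) we have $\theta\le64/27^3<1/7$. In both cases
$$a\ge\chi(2)\phi(p)=\frac{1+4\theta}{8(p^{-2}+\theta)}>\frac{1+4\theta}{8(1/196+\theta)}>\frac54.$$
Since $q(5q-2)<5(q-1)(q+2)$ for $q>2$, the right side of (4.5) is positive.

*Region III.* Here $a=a_0$, $\lambda>1$ and $\theta<1/7$. By (4.1) and (3.7),
$$\Gamma>\frac7{8p}>\frac78\Psi\ge\frac78\cdot\frac{0.23}q>\frac1{5q}.$$
Thus $\Gamma-q>|b|$, and
$$W=\Bigl(\frac1p-1\Bigr)(\Gamma-q)-|b|\Bigl(\frac1p-\Psi\Bigr)>|b|(\Psi-1)>0.\qquad∎$$

### 4.2. Bounded habitats

**Theorem 2.** *Assume one of (P1)–(P3) and one of (Z1), (Z2). Then $E^*$ is the only positive equilibrium, and it is globally asymptotically stable in every bounded habitat, for all $d_1,d_2>0$. If $E^*$ is nondegenerate, the convergence is exponential.*

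**Proof.** Let $z=(p-1,q-1)$. By Lemma 1, for $t\ge T$ the solution takes values in a compact rectangle $Q\subset\mathcal R$, which we may assume contains $(1,1)$. Below, $L$ denotes constants independent of $t$.

The functions $V_1,V_2$ are convex. Each vanishes at $1$ together with its first derivative, and has positive second derivative there. Hence $L^{-1}|z|^2\le V\le L|z|^2$ on $Q$.

Put $\mathcal V(t)=\int_\Omega V\,dx$. Since $V_1'$ is nondecreasing and locally Lipschitz, the zero-flux condition gives
$$\int_\Omega V_1'(p)\nabla^2p\,dx=-\int_\Omega\nabla\bigl(V_1'(p)\bigr)\cdot\nabla p\,dx\le0.$$
The same holds for $V_2$ and $q$. Therefore
$$\mathcal V'(t)\le-\int_\Omega W\,dx\le0\qquad(t>T).\tag{4.6}$$

Let $\delta>0$. By Lemma 3 and compactness, there is $\kappa_\delta>0$ such that $W\ge\kappa_\delta(V-\delta)$ on $Q$. Then (4.6) gives $\limsup\mathcal V\le\delta|\Omega|$. As $\delta$ is arbitrary, $\mathcal V(t)\to0$.

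The reaction terms are bounded on $Q$. Duhamel's formula and the $L^2$–$L^\infty$ estimate for the Neumann heat semigroup give, for $t\ge T+1$ and $0<\tau\le1$,
$$\|z(t)\|_\infty\le L\tau^{-N/4}\|z(t-\tau)\|_2+L\tau.\tag{4.7}$$
Since $\mathcal V$ is nonincreasing, optimizing in $\tau$ yields
$$\|z(t)\|_\infty\le L\,\mathcal V(t-1)^{2/(N+4)}.\tag{4.8}$$
Thus every solution converges uniformly to $E^*$. In particular, there is no other positive equilibrium.

For data close to $E^*$ we may take $T=0$ and a common $Q$. Then (4.8) bounds $\|z(t)\|_\infty$ by $L\mathcal V(0)^{2/(N+4)}$ for $t\ge1$, and Gronwall's inequality controls $0\le t\le1$. This proves Lyapunov stability.

Finally, let $E^*$ be nondegenerate. Near $(1,1)$ we have $W=W_0=-g(p-1)^2-h(q-1)^2+O(|z|^3)$, with $g,h<0$. Together with Lemma 3, this gives
$$W\ge\kappa V\quad\text{on }Q\tag{4.9}$$
for some $\kappa>0$. By (4.6) and (4.8), the convergence is exponential. ∎

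**Corollary 1.** *Let $f\le f_0$ and $K>K_0$. The conclusions of Theorem 2 hold if the grazing strength $\beta\gamma=B_2C_1/(rC_2)$ satisfies*
$$\beta\gamma\le 2/K\qquad\text{or}\qquad\beta\gamma\ge K^6/14.$$

**Proof.** We have $0.23\le v\psi(v)\le1$, so (3.1) gives
$$0.23\,\beta\gamma\le(1-u^*/K)(1+u^{*-2})\le\beta\gamma.$$
In the first case $u^*>K-2$, so (P2) holds. In the second case $u^{*-2}>0.23K^6/14-1>K^6/64$, because $K^6>27^3$. So (P3) holds. ∎

### 4.3. The whole space

We now localize the Lyapunov function with a slowly varying weight. Liouville theorems were obtained in this way by Ducrot et al. (2019) and by Guo and Shimojo (2021).

**Theorem 3.** *Assume the hypotheses of Theorem 2, with $E^*$ nondegenerate and $\Omega=\mathbb R^N$. Then every solution converges to $E^*$ exponentially, uniformly in $x$. Any bounded solution on $\mathbb R^N\times\mathbb R$ whose components have positive infimum is identically $E^*$.*

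**Proof.** Take $T$, $Q$ and $\kappa$ as above. Choose $\varepsilon>0$ with $\varepsilon^2\max\{d_1,d_2\}\le\kappa/2$, and put
$$\rho(x)=\exp\Bigl(-\varepsilon\sqrt{1+|x-x_0|^2}\Bigr).$$
The square root is convex and has gradient of length at most $1$, so $\nabla^2\rho\le\varepsilon^2\rho$. The spatial derivatives of the solution are bounded for $t\ge T+1$. Integration by parts, convexity and (4.9) then give
$$\frac d{dt}\int\rho V\le\int(d_1V_1+d_2V_2)\nabla^2\rho-\int\rho W\le-\frac\kappa2\int\rho V.$$
Hence $\sup_{x_0}\|z(t)\|_{L^2(B(x_0,1))}$ decays exponentially. The Gaussian form of the heat kernel shows that (4.7) holds with this norm in place of $\|\cdot\|_2$. Optimizing in $\tau$ gives exponential decay of $\|z(t)\|_\infty$.

All constants depend on the data only through their lower and upper bounds. For a solution defined at all times, we apply the estimate from an initial time $t_0$ and let $t_0\to-\infty$. This gives $z\equiv0$. ∎

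In particular, there are no spiral waves, wave trains or stationary patterns that are bounded and bounded away from zero.

### 4.4. Diffusive instability and the sharp threshold

We can now state the main result.

**Theorem 4.** *Fix $r,B_1,D,C_1,D_1,F$ and a bounded habitat $\Omega$. The following statements are equivalent.*

*(a) $\;r\le3\sqrt3\,B_1D\;$ and $\;3\sqrt3\,F\le8\,C_1D_1$.*

*(b) For all $B_2,C_2,d_1,d_2>0$, system (2.1) has a globally asymptotically stable positive equilibrium.*

*(c) For no choice of $B_2,C_2,d_1,d_2>0$ is there a positive equilibrium that is linearly stable without diffusion and has a positive eigenvalue with diffusion.*

*If $\Omega$ is a box, they are also equivalent to:*

*(d) For no choice of $B_2,C_2,d_1,d_2>0$ is there a nonconstant positive steady state.*

**Proof.** Statement (a) is (P1) together with (Z1), so it implies (b) by Theorem 2. Clearly (b) implies (d). It implies (c) by the principle of linearized instability (Henry, 1981). We now assume that (a) fails, and show that (c) and (d) fail.

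By Section 3.1, we may prescribe $(u^*,v^*)$ through the choice of $B_2$ and $C_2$. The number $g=u^*G'(u^*)/G(u^*)$ does not depend on $\beta$.

Suppose that $K>K_0$. Fix $v^*$ so small that $\psi(v^*)>0$ and $h<0$. By (3.4), $g$ is negative for small $u^*$ and positive at $u^*=\sqrt3$. So we can choose $u^*$ with $g>0$ as small as we wish. Since $s_1\le r$, (3.3) then holds.

Suppose that $f>f_0$. Fix $u^*$ so small that $g<0$. By (3.4), $\psi'$ is positive exactly on a bounded interval $(v_1,v_2)$. Beyond $v_2$ the function $\psi$ decreases to $0$, so $\psi(v_2)>0$. Taking $v^*$ slightly below $v_2$ makes $\psi(v^*)>0$, and makes $h>0$ as small as we wish. Since $\sigma_2\le C_1$, (3.3) again holds.

In both cases $J$ is stable and has diagonal entries $J_{ii}>0>J_{jj}$. Let $\mu>0$ be a Neumann eigenvalue of $-\nabla^2$, and set $d_i=J_{ii}/(2\mu)$. Then
$$\det\bigl(J-\mu\,\mathrm{diag}(d_1,d_2)\bigr)=\tfrac12J_{ii}(J_{jj}-\mu d_j)+s_1\sigma_2.\tag{4.10}$$
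At $d_j=0$ this exceeds $\det J>0$. It is affine and strictly decreasing in $d_j$, so it has a simple zero $d^*>0$. For $d_j>d^*$ it is negative, and the linearization has a positive eigenvalue. Thus (c) fails.

If $\Omega$ is a box with first side $(0,R)$, take $\mu=\pi^2/R^2$ and seek steady states depending only on $x_1$. We use the theorem of Crandall and Rabinowitz (1971). It states that a curve of nontrivial solutions, tangent to the kernel, leaves a trivial branch when three conditions hold: the linearization is Fredholm of index zero, its kernel is one-dimensional, and its parameter derivative maps the kernel outside the range.

The first condition holds for this Neumann problem. At $d_j=d^*$, the constant mode is invertible because $\det J>0$. The modes $\cos(n\pi x_1/R)$ with $n\ge2$ are invertible because both diagonal entries are negative and the off-diagonal entries have opposite signs. So the kernel is spanned by $\xi\cos(\pi x_1/R)$ for one vector $\xi\neq0$. The third condition holds because the zero of (4.10) is simple. We obtain, for $d_j$ near $d^*$, steady states
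$$(p,q)=(1,1)+s\,\xi\cos(\pi x_1/R)+o(s).$$
They are positive and nonconstant for small $s\ne0$. Thus (d) fails. ∎

**Remark 1.** The spatial argument of UWT needs $u^*(u^2+3)-2u\ge0$ on $(0,K]$. If $K>K_0$, the value at $u=\sqrt3$ shows that this requires $u^*\ge1/\sqrt3$. So whenever their two conditions hold and their argument is valid, (Z2) holds together with (P1) or (P2), and Theorem 2 applies.

**Remark 2.** Theorem 6(i) of UWT asserts that global stability of the kinetics always passes to the spatial model. This is not so. Take $F=0$, $C_1\ge r$ and $K>K_0$, and choose $E^*$ as in the proof of Theorem 4. It is unique, because $G(u)/u$ is strictly decreasing on $(0,K)$. After division by $u^2v^2/(1+u^2)$, the kinetic vector field has divergence
$$v^{-2}\bigl[r\beta G'(u)-C_1(1+u^{-2})\bigr]<0.$$
By Lemma 1, Dulac's criterion and the Poincaré–Bendixson theorem, the sink $E^*$ is globally stable for the kinetics. Yet it is Turing unstable for suitable $d_1,d_2$.

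Their Theorem 6(ii), that large diffusion stabilizes an unstable equilibrium, also fails. Spatially constant solutions do not depend on $d_1$ or $d_2$.

## 5. Discussions and Conclusions

The model has two possible sources of self-activation. Saturation of grazing can let the phytoplankton escape control, and saturation of fish predation can do the same for the zooplankton. The first requires $K>3\sqrt3$ and the second requires $f>8/(3\sqrt3)$. Theorem 4 shows that either one is enough for diffusive instability at suitable parameters. It also shows that when both are absent, no combination of grazing and diffusion sustains a pattern or an oscillation of any amplitude in a bounded habitat.

The two-dimensional simulations of UWT use $r=1$, $B_1=0.2$, $D^2=0.3$, $C_1=0.22$ and $D_1=0.1$. This gives $K\approx9.1$, which is above the threshold. Keep the same $r,D,C_1,D_1$ but take $B_1\ge0.36$ and $F\le0.033$. Then, by Theorem 4, every pattern decays, whatever the values of $B_2,C_2,d_1,d_2$.

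The threshold is sharp for stability over all the remaining parameters. It does not classify each individual parameter set beyond the threshold, where Theorem 2 and Corollary 1 give sufficient conditions only. In particular, we have not decided whether the two conditions of UWT imply spatial global stability when $K>3\sqrt3$ and $8/K^3<u^*<1/\sqrt3$.

## Appendix: Proof of Lemma 2

*Phytoplankton.* If $K\le K_0$, the claims about $\Gamma$ and $g$ follow from (3.4). In general,
$$\beta\bigl(G(u)-G(u^*)\bigr)=-\frac{u-u^*}{Kuu^*}\bigl[u^*u^2-u^*(K-u^*)u+K\bigr].$$
Under (3.5) the quadratic in brackets has negative discriminant. This gives the first inequality of (3.6), and $g<0$.

*Zooplankton.* Write $w=v^*$ and $c=1+w^2-fw$. Then $c>0$, because $\psi(w)>0$. Direct calculation gives
$$q\Psi(q)=1+(q-1)\eta(q),\qquad\eta(q)=\frac{fw\,(qw^2-1)}{c\,(1+q^2w^2)}.\tag{A.1}$$

Under (Z2) we have $qw^2\le\gamma Kv^*\le1$ for $q\le\bar q$, so $\eta\le0$. Hence $\Psi\ge1/q$ for $q<1$, $\Psi\le1/q$ for $1<q\le\bar q$, and $h\le-1$. All the claims follow, since $1/q\le(5q-2)/(q(q+2))$ for $q\ge1$.

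Under (Z1), the second inequality of (3.6) and the claim about $h$ follow from (3.4). Also $0.23<1-f/2\le v\psi(v)\le1$ for all $v>0$, which gives $q\Psi(q)\ge0.23$.

By (A.1), the remaining bound follows from $\eta(q)\le4/(q+2)$. Put $v=qw$ and $S=w+1/w\ge2$. Clearing denominators shows that this inequality is equivalent to
$$(4S-5f)\,v^2-f\Bigl(2w-\frac1w\Bigr)v+(4S-2f)\ge0.\tag{A.2}$$
The leading coefficient is positive, since $f<1.54$. Moreover
$$(2w-1/w)^2=5S^2-18-(w-2/w)^2\le5S^2-18.$$
So the discriminant of (A.2) is at most $-Y(S)$, where
$$Y(S)=(64-5f^2)S^2-112fS+58f^2.$$
For $S\ge2$ we have $Y'(S)\ge4\cdot52-173>0$. Finally, $Y(2)=256-224f+38f^2$ decreases in $f$ on $[0,1.54]$ and equals $1.1608$ at $f=1.54$. Hence the discriminant is negative and (A.2) holds. ∎
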